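\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\def\R{\mathbb{R}}
\def\s{\mathbb{S}}
\def\Acal{\mathcal{A}}
\def\Bcal{\mathcal{B}}
\def\Ccal{\mathcal{C}}
\def\Hcal{\mathcal{H}}
\def\Qcal{\mathcal{Q}}
\def\Ucal{\mathcal{U}}
\def\Kscr{\mathscr{K}}
\def\Lscr{\mathscr{L}}
\def\Wscr{\mathscr{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Convexity and stability of capillary surfaces]{Convexity and stability of capillary surfaces\\ inside polyhedral regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the existence of a convex capillary surface inside a polyhedral region of $\R^3$ with prescribed face normals, obtuse contact angles, and forces on the faces. The balancing of the forces is not enough, even when the drop presses on every face, so the existence theorem stated by Alarc\'on and Souam is false. We prove that all the convex surfaces are stable and real analytic up to the boundary, which answers two of their questions. We also show that their family continues into one of stable embedded surfaces which are not convex. In the regular polyhedra we obtain stable convex drops of every volume beyond that of the spherical one.
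\end{abstract}

\keywords{Capillary surfaces, constant mean curvature, stability, Minkowski problem}
\subjclass[2020]{53A10, 52A39, 49Q10, 76B45}
\maketitle

\section{Introduction}\label{sec:intro}

A weightless liquid drop at rest in a container is bounded by a \emph{capillary surface}: its mean curvature is constant, and so is its angle of contact with each wall. Suppose that the container is a convex polyhedral region $\Bcal\subset\R^3$ with $m$ faces, and that the drop has free surface $\Sigma$ and wets a domain $D_j$ in the $j$-th face. The equilibria with contact angles $\theta_1,\ldots,\theta_m$ are the critical points of
\begin{equation}\label{eq:energy}
\mathcal E(\Sigma)={\rm Area}(\Sigma)-\sum_{j=1}^m\cos\theta_j\,{\rm Area}(D_j)
\end{equation}
at fixed volume. An equilibrium is \emph{stable} if the second variation of $\mathcal E$ is non-negative for all volume preserving variations. We refer to Finn \cite{Fi} for the general theory.

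Most of what is known concerns containers with few faces. In a wedge there are characterizations of the spherical drops by Park \cite{Pa} and Jia, Wang, Xia, and Zhang \cite{JWXZ}, using embeddedness, and by Choe and Koiso \cite{CK}, using stability. Li and Xiong \cite{LX} and Souam \cite{So} characterized them by stability for walls with independent normals, under further assumptions. The stability of bridges in a slab was studied by Vogel \cite{Vo} and Ainouz and Souam \cite{AiS}, among others.

For many faces, Alarc\'on and Souam \cite{AS1} had the idea of solving a Minkowski problem and passing to a parallel surface. In this way they found a convex capillary surface with contact angles $\pi$ for every balanced system of forces. In \cite{AS2} they stated the corresponding theorem for angles in $(\frac\pi2,\pi)$. They asked whether the surfaces are more regular than $C^{1,1}$ at the boundary, and whether they minimize $\mathcal E$ or are at least stable. In this paper we show that the theorem in \cite{AS2} has to be corrected, we correct it, and we settle the questions of regularity and stability.

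By rescaling, we only consider mean curvature $H=1/2$. Throughout the paper we fix $m\ge3$, points $p_1,\ldots,p_m\in\s^2$, and angles $\theta_j\in(\frac\pi2,\pi)$. We set
\[
\varphi_j=\pi-\theta_j,\qquad r_j=\sin\varphi_j,\qquad \Delta=\s^2\setminus\bigcup_{j=1}^mB_j,
\]
where $B_j\subset\s^2$ is the open disk with center $p_j$ and radius $\varphi_j$. As in \cite{AS2}, \emph{the closed disks $\overline B_j$ are assumed to be pairwise disjoint}.

A \emph{capillary surface} will mean a compact connected embedded surface $\Sigma$ of genus zero in a region $\Bcal=\bigcap_j\{\ip x{p_j}\le d_j\}$, of class $C^1$ up to the boundary, with the following properties. Its interior lies in the interior of $\Bcal$ and has mean curvature $1/2$. Its boundary consists of Jordan curves $\gamma_j=\partial D_j$, one in the relative interior of each face, and the contact angle along $\gamma_j$ is $\theta_j$. The numbers $d_j$ are not prescribed. We call $\Sigma$ \emph{convex} if its interior is positively curved and $\Sigma\cup\bigcup_jD_j$ bounds a convex body. Put
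\[
a_j(\Sigma)={\rm Area}(D_j)-r_j\,{\rm Length}(\gamma_j)+\pi r_j^2 .
\]
Then $a_j-\pi r_j^2$ is the force with which the drop presses on the $j$-th face. These forces balance, that is, $a(\Sigma)=(a_1,\ldots,a_m)$ lies in the affine space
\[
\Acal=\Big\{a\in\R^m\colon \sum_{j=1}^m(a_j-\pi r_j^2)\,p_j=0\Big\}.
\]
The point $a^\circ=(\pi r_1^2,\ldots,\pi r_m^2)$ corresponds to a piece of a round sphere. Let
\[
\Ccal=\{a(\Sigma)\colon \Sigma\text{ is a convex capillary surface}\}\subset\Acal .
\]
The existence part of \cite[Theorem 1.1]{AS2} asserts that $\Ccal$ contains $\Acal_+=\Acal\cap(0,\infty)^m$.

Let $\sigma$ be the area measure of $\s^2$. For $a\in\Acal$ with non-negative entries, Minkowski's theorem provides a convex body $\Lscr(a)$, unique up to translations, whose surface area measure is
\begin{equation}\label{eq:measure}
\sigma|_\Delta+\sum_{j=1}^ma_j\,\delta_{p_j}.
\end{equation}
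Our main result reads as follows.

\begin{theorem}\label{th:main}
With the above notation, the following statements hold.
\begin{enumerate}[\rm (i)]
\item A point $a\in\Acal$ belongs to $\Ccal$ if and only if its entries are non-negative and, for all $j$,
\begin{equation}\label{eq:star}
\begin{gathered}
\text{every point of $\Lscr(a)$ with an outer normal in $B_j$}\\
\text{also has $p_j$ as an outer normal.}
\end{gathered}
\end{equation}
The convex capillary surface with $a(\Sigma)=a$ is then unique up to translations.
\item The set $\Ccal$ is closed in $\R^m$, is contained in $\Acal_+$, and contains a neighborhood of $a^\circ$ in $\Acal$.
\item Every convex capillary surface is real analytic up to the boundary and stable. Among volume preserving variations, the second variation vanishes only in the directions of the translations that preserve $\Bcal$.
\item There is an open subset $\Ucal$ of $\Acal_+$, containing $\Ccal$, such that every $a\in\Ucal$ equals $a(\Sigma)$ for a stable capillary surface $\Sigma$. For $a\in\Ucal\setminus\Ccal$ the Gauss curvature of $\Sigma$ changes sign.
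\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:false}
Suppose that $p_1,\ldots,p_m$ are linearly dependent, as happens whenever $m\ge4$.
\begin{enumerate}[\rm (a)]
\item The set $\Acal_+\setminus\Ccal$ is non-empty and open in $\Acal$. There exist stable capillary surfaces whose Gauss curvature changes sign.
\item If $p_2=-p_1$ and $a\in\Acal_+$, then $a+(t,t,0,\ldots,0)\notin\Ccal$ for all large $t$.
\end{enumerate}
\end{corollary}

If the $p_j$ are independent, then $\Acal=\{a^\circ\}$. So, for $m\ge3$, the existence statement of \cite{AS2} fails for every choice of normals and angles for which it predicts a non-spherical surface. Applying (b) to the normals of a rectangular box, we see that it fails even when all the forces are positive.

The proof in \cite[Sec.~3]{AS2} shows that the part of $\partial\Lscr(a)$ with normals in $B_j\setminus\{p_j\}$ has zero area, and infers that it is the boundary of the face with normal $p_j$. But this part may contain edges of $\Lscr(a)$ that leave the face. Condition \eqref{eq:star} rules them out. The uniqueness and converse statements of \cite{AS2} are not affected, and we reuse their argument in Claim \ref{cl:nec}. The results of \cite{AS1}, where the disks $B_j$ reduce to points, are not affected either.

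Condition \eqref{eq:star} is not explicit, and convex examples far from the sphere now need a new argument. We provide one for the regular polyhedra.

\begin{corollary}\label{co:regular}
Let $p_1,\ldots,p_m$ be the face normals of a regular polyhedron $P$, and let $\theta_1=\cdots=\theta_m$. Then $(b,\ldots,b)\in\Ccal$ for every $b\ge\pi r_1^2$, but not for small $b>0$. Up to rescaling, these surfaces bound stable convex drops in $P$ of every volume from that of the spherical one up to, and excluding, ${\rm Vol}(P)$.
\end{corollary}

In Sec.~\ref{sec:boundary} we study the boundary curves. In Sec.~\ref{sec:minkowski} we prove the criterion \eqref{eq:star} and the non-existence results. The key to stability, in Sec.~\ref{sec:stability}, is to let the faces move as well. The second variation then extends to a multiple of a mixed volume of $\Lscr(a)$, whose sign is governed by Minkowski's quadratic inequality. The spectral reading of that inequality goes back to Hilbert; see \cite{SvH}. We determine the kernel by adapting the nodal argument of Cheng \cite{Ch}, and this leads to the existence results of Sec.~\ref{sec:existence} and Sec.~\ref{sec:regular}. We do not prove that every $a\in\Acal_+$ is attained by a possibly non-convex surface, and we do not decide global minimality.

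\section{Preliminaries}\label{sec:prelim}

We use \cite{Sc} as a reference for convex bodies. The support function $h_L$ of a convex body $L\subset\R^3$ is regarded both on $\s^2$ and as a $1$-homogeneous function on $\R^3$. The set of points of $L$ with outer normal $u$ is the \emph{face} $L^u$. Faces add under Minkowski sums, and $h_L$ is differentiable at $u$ exactly when $L^u$ is the single point $Dh_L(u)$. We write $W=\nabla^2h_L+h_LI$ on $\s^2$. Where $h_L$ is smooth, $\det W$ is the density of the surface area measure.

We need three classical results. The first one is Minkowski's theorem.

\begin{theorem}[{\cite[Ch.~8]{Sc}}]\label{th:minkowski}
A finite measure on $\s^2$ with barycenter $0$, not concentrated on a great circle, is the surface area measure of a unique convex body with centroid $0$. This body depends continuously on the measure, for the weak topology.
\end{theorem}

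The second one is due to Alexandrov \cite{Al}. It is combined here with the interior regularity theory of the Monge--Amp\`ere equation; see \cite{Fig}.

\begin{theorem}\label{th:alexandrov}
Let $U\subset\s^2$ be open. If the surface area measure of $L$ equals $\sigma$ on $U$, then $h_L$ is smooth and $W>0$ on $U$. If it is at most $\sigma$ on $U$, then each point of $U$ at which $h_L$ is not differentiable is interior to a geodesic arc on which $h_L$ is linear.
\end{theorem}

The mixed volume $V$ extends by linearity to differences of support functions, and hence to smooth functions $F$ on $\s^2$. If $h_L$ has integrable second derivatives, then
\begin{equation}\label{eq:mixed}
-6V(F,F,L)=\int_{\s^2}\big(\ip{({\rm cof}\,W)\nabla F}{\nabla F}-({\rm tr}\,W)F^2\big)\,d\sigma .
\end{equation}
For smooth $h_L$ this is the usual formula after an integration by parts, and the general case follows by mollification. The third result is a form of Minkowski's quadratic inequality.

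\begin{theorem}[{\cite[Sec.~7.6]{Sc}}]\label{th:quadratic}
If $F$ is smooth and $V(F,1,L)=0$, then $V(F,F,L)\le0$.
\end{theorem}

Now let $\Sigma$ be a capillary surface which is $C^2$ up to the boundary. We denote by $X$ its position vector, by $N$ the unit normal pointing out of the drop, and by $A=dN$ the shape operator. The principal curvatures satisfy $\kappa_1+\kappa_2=1$, and $K=\kappa_1\kappa_2$ is the Gauss curvature. The Jacobi operator $J=\Delta_\Sigma+|A|^2$ satisfies
\begin{equation}\label{eq:jacobi}
J\ip Ne=0\quad(e\in\R^3),\qquad J\ip XN=1 .
\end{equation}
The Hopf differential is holomorphic and its zeros are the umbilics. Away from them,
\begin{equation}\label{eq:simons}
\Delta_\Sigma\log|\kappa_1-\kappa_2|=2K .
\end{equation}

Along $\gamma_j$, let $n$ be the outer normal of $D_j$ in its plane, $k$ the curvature of $\gamma_j$, and $\nu$ the outer conormal of $\Sigma$. Then
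\begin{equation}\label{eq:frame}
N=\cos\varphi_j\,p_j+r_jn,\qquad \nu=r_jp_j-\cos\varphi_j\,n .
\end{equation}
So $\gamma_j$ is a line of curvature with principal curvature $r_jk$. The principal curvature in the direction $\nu$ is
\[
\kappa:=1-r_jk .
\]
In particular the Hopf differential is real along $\partial\Sigma$. It therefore extends to the double of $\Sigma$, which has genus $m-1$, and
\begin{equation}\label{eq:count}
\text{unless $\Sigma$ is spherical, it has $4m-8$ zeros on the double,}
\end{equation}
counted with multiplicity.

For any compact surface enclosing a drop with these contact angles, whatever its mean curvature $H$, we have $\int_\Sigma N=-\sum_j{\rm Area}(D_j)p_j$ and $\int_\Sigma2HN=-\int_{\partial\Sigma}\nu$. With \eqref{eq:frame} this gives
\begin{equation}\label{eq:balance}
\sum_{j=1}^m(a_j-\pi r_j^2)\,p_j=\int_\Sigma(2H-1)N ,
\end{equation}
which is the reason why $a(\Sigma)\in\Acal$.

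Finally, by \cite{RS}, $\Sigma$ is stable if and only if
\begin{equation}\label{eq:Q}
Q(f):=\int_\Sigma\big(|\nabla f|^2-|A|^2f^2\big)+\sum_{j=1}^m\cot\varphi_j\int_{\gamma_j}\kappa f^2
\end{equation}
is non-negative for all smooth $f$ with $\int_\Sigma f=0$.

\section{The boundary curves}\label{sec:boundary}

In this section $\Sigma$ is a convex capillary surface. In its interior $0<\kappa_1,\kappa_2<1$, so $N$ is $1$-Lipschitz for the intrinsic distance.

\begin{claim}\label{cl:analytic}
$\Sigma$ extends analytically across its boundary. Moreover, the derivative of $k$ with respect to arclength is bounded by a constant which only depends on the $p_j$ and the $\theta_j$.
\end{claim}

Indeed, take a point of $\gamma_j$ as the origin, with $p_j=e_3$ and $n=e_2$ there. We have $N(\gamma_l)\subset\partial B_l$ for all $l$, and these circles are disjoint. Hence there is an intrinsic ball about the origin, of radius depending only on the data, which meets no other boundary curve and on which $\ip N{e_2}\ge r_j/2$. It follows that $\Sigma$ contains a graph $x_2=v(x_1,x_3)$ over a half-disk in $\{x_3\le0\}$ of uniform radius, with uniform bounds on $\nabla v$ and $\nabla^2v$. The function $v$ solves
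\[
{\rm div}\frac{\nabla v}{\sqrt{1+|\nabla v|^2}}=-1,\qquad
\frac{\partial_3v}{\sqrt{1+|\nabla v|^2}}=-\cos\varphi_j\quad\text{on }\{x_3=0\}.
\]
Thus $\partial_1v$ is a weak solution of a uniformly elliptic equation in divergence form, with Lipschitz coefficients and zero conormal derivative. The Schauder estimates bound $\partial_1v$ in $C^{1,\alpha}$ on a smaller half-disk, and the equation then bounds $\partial_3^2v$ in $C^{0,\alpha}$. Iterating, we get uniform bounds for the derivatives of all orders. This gives the bound on the derivative of $k$.

The equation and the oblique boundary condition are analytic, so $v$ is analytic up to the flat boundary by Morrey's theorem \cite[Sec.~6.7]{Mo}; see also \cite{KNS}. The extension of $v$ solves the same equation. This proves Claim \ref{cl:analytic}.

\begin{claim}\label{cl:curv}
Along each $\gamma_j$ we have $k>0$ and $\kappa\ge0$, and $\kappa$ has only finitely many zeros. Furthermore $a_j(\Sigma)>0$.
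\end{claim}

Indeed, $k\ge0$ and $\kappa\ge0$ by continuity. Suppose $k(x_0)=0$. Near $x_0$ let $\kappa_1$ be the smaller principal curvature, so that $\kappa_1=r_jk$ on $\gamma_j$. By \eqref{eq:simons}, the function $-\log(1-2\kappa_1)$ is superharmonic. It is positive in the interior and vanishes at $x_0$, so Hopf's lemma gives $\partial_\nu\kappa_1(x_0)\neq0$. But the geodesic curvature of $\gamma_j$ in $\Sigma$ is $\pm k\cos\varphi_j$, and the Codazzi equation gives
\[
|\partial_\nu\kappa_1|=|\kappa_2-\kappa_1|\,k\cos\varphi_j=0\quad\text{at }x_0 .
\]
This contradiction shows that $k>0$.

Suppose next that $\kappa\equiv0$ on $\gamma_j$. Then $\Sigma$ is not spherical and $\gamma_j$ is a circle. As noticed in \cite{AS2}, this forces rotational symmetry. In fact, the Cauchy data of $\Sigma$ along $\gamma_j$ are invariant under the rotations about the axis of the circle. By analyticity, the Killing field of these rotations is tangent to $\Sigma$ and to its extension. Umbilics are isolated, so any umbilic is a zero of this field. But a holomorphic quadratic differential invariant under all rotations about a point vanishes identically. So $\Sigma$ has no umbilics, which contradicts \eqref{eq:count} because $m\ge3$. Hence the analytic function $\kappa$ has finitely many zeros.

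Parameterize $\gamma_j$ by $n$. The closed curve $\gamma_j-r_jn$ has radius of curvature $1/k-r_j=\kappa/k$, which is positive off a finite set. So it bounds a convex domain of positive area. By Steiner's formula that area is $a_j(\Sigma)$. This proves Claim \ref{cl:curv}.

\section{The Minkowski problem and non-existence}\label{sec:minkowski}

We write the points of $\overline B_j$ as
\[
u=\cos s\,p_j+\sin s\,n,\qquad 0\le s\le\varphi_j,
\]
where $n$ is a unit vector orthogonal to $p_j$. The arcs with $n$ fixed are the \emph{radii} of $B_j$. Condition \eqref{eq:star} is equivalent to
\begin{equation}\label{eq:linear}
h_{\Lscr(a)}\text{ is linear on every radius of every }B_j .
\end{equation}
Indeed, under \eqref{eq:star} the support function agrees on $B_j$ with that of a set lying in a plane orthogonal to $p_j$. Conversely, if a support function $h_L$ is linear on the radius from $p_j$ to $v\in\partial B_j$, then
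\begin{equation}\label{eq:faces}
L^u=L^{p_j}\cap L^v\quad\text{for all $u$ interior to that radius.}
\end{equation}

We shall use the truncated ball, or Winterbottom shape \cite{Wi},
\[
\Wscr=\{x\in\R^3\colon \|x\|\le1,\ \ip x{p_j}\le\cos\varphi_j\text{ for all }j\}.
\]
Its face $\Wscr^u$ is $\{u\}$ for $u\in\Delta$. It is $\{v\}$ for $u\ne p_j$ on the radius ending at $v$, and it is a disk of radius $r_j$ for $u=p_j$.

\begin{claim}\label{cl:nec}
Let $\Sigma$ be a convex capillary surface, let $\Kscr$ be the drop it bounds, and let $a=a(\Sigma)$. Then $\Kscr=\Lscr(a)+\Wscr$ up to a translation, and \eqref{eq:linear} holds.
\end{claim}

Indeed, the outer normals of $\Kscr$ at a point of $\gamma_j$ fill the radius from $p_j$ to $N$. Since $k>0$, and $K>0$ in the interior, the map $N\colon\Sigma\to\Delta$ is a homeomorphism and $\Kscr^u$ is a point for all $u\notin\{p_1,\ldots,p_m\}$. Therefore $h=h_\Kscr-h_\Wscr$ is $C^1$ away from the $p_j$.

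Put $W=\nabla^2h+hI$. In the interior of $\Delta$,
\begin{equation}\label{eq:W1}
W=A^{-1}-I\quad\text{has eigenvalues}\quad \kappa_2/\kappa_1,\ \kappa_1/\kappa_2 .
\end{equation}
On $B_j\setminus\{p_j\}$ we have $Dh=\gamma_j(n)-\cos\varphi_j\,p_j-r_jn$, which does not depend on $s$. If $\mathsf t$ is the unit vector orthogonal to the radii, then
\begin{equation}\label{eq:W2}
W=\frac{\kappa}{k\sin s}\;\mathsf t\otimes\mathsf t\quad\text{on }B_j\setminus\{p_j\}.
\end{equation}
So on a generic line of $\R^3$ the function $h$ is $C^1$ and piecewise convex. Hence $h$ is convex, and it is the support function of a convex body $\Lscr$ with $\Kscr=\Lscr+\Wscr$.

By \eqref{eq:W1}, the surface area measure of $\Lscr$ is $\sigma$ in the interior of $\Delta$. The points with a normal in $\overline B_j\setminus\{p_j\}$ form a curve, which bounds the face $\Lscr^{p_j}$. This face has area $a_j$ by the proof of Claim \ref{cl:curv}. Thus $\Lscr$ has the measure \eqref{eq:measure}, and Claim \ref{cl:nec} follows from Theorem \ref{th:minkowski}.

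\begin{claim}\label{cl:suff}
If $a\in\Acal$ has non-negative entries and \eqref{eq:linear} holds, then $a\in\Ccal$.
\end{claim}

Indeed, let $h=h_{\Lscr(a)}$ and $\Kscr=\Lscr(a)+\Wscr$. By Theorem \ref{th:alexandrov}, $h$ is smooth in the interior of $\Delta$, with $W>0$ and $\det W=1$. A geodesic arc having a point of $\partial B_j$ in its interior enters the interior of $\Delta$, so $h$ is not linear on it. By the same theorem, $h$ is differentiable at all points of $\Delta$. Thus
\[
X\colon\Delta\to\partial\Kscr,\qquad X(u)=Dh(u)+u,
\]
is continuous. It is injective because $\ip{X(u)-X(u')}u>0$ for $u'\ne u$. Set $\Sigma=X(\Delta)$. In the interior of $\Delta$, the map $X$ is a smooth immersion with shape operator $(W+I)^{-1}$, which is positive definite and has trace $1$.

Let $\overline D_j=\Kscr^{p_j}$. Let $v\in\partial B_j$ be the end of the radius with direction $n$. Applying \eqref{eq:faces} to $\Kscr$, we see that $X(v)$ is the only point of $\overline D_j$ with outer normal $n$. Hence $X(\partial B_j)=\partial D_j$ and $\partial\Kscr=\Sigma\cup\bigcup_jD_j$. The Gauss map $N=X^{-1}$ is continuous on $\Sigma$. So $\Sigma$ is $C^1$ up to the boundary, with contact angles $\theta_j$.

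Every outer normal of $\Kscr$ at $X(u)$ is an outer normal of $\Wscr$ at $u$. Consequently $X(u)$ lies in the plane of $D_j$ only if $u\in\partial B_j$. So $\Sigma$ is a convex capillary surface in $\bigcap_j\{\ip x{p_j}\le h_\Kscr(p_j)\}$. Finally, $\overline D_j$ is the sum of $\Lscr(a)^{p_j}$ and a disk of radius $r_j$, and Steiner's formula gives $a(\Sigma)=a$. This proves Claim \ref{cl:suff}.

\medskip

Claims \ref{cl:curv}, \ref{cl:nec}, and \ref{cl:suff} prove Theorem \ref{th:main} (i). By Theorem \ref{th:minkowski}, $\Lscr(a)$ depends continuously on $a$ in the closed set $\Acal\cap[0,\infty)^m$, and \eqref{eq:linear} is a closed condition. Together with Claim \ref{cl:curv}, this shows that
\begin{equation}\label{eq:closed}
\Ccal\text{ is closed in }\R^m\quad\text{and}\quad\Ccal\subset\Acal_+ .
\end{equation}

If the $p_j$ are linearly dependent, then $\Acal$ contains a line through $a^\circ$. This line contains a point of $\overline{\Acal_+}\setminus\Acal_+$, and by \eqref{eq:closed} a neighborhood of that point misses $\Ccal$. This proves the first assertion of Corollary \ref{co:false} (a).

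Let us prove Corollary \ref{co:false} (b). Suppose that $a+(t_i,t_i,0,\ldots,0)\in\Ccal$ for a sequence $t_i\to\infty$, and let $\Lscr_i$ be the corresponding bodies. For a unit vector $e\perp p_1$, the area of the projection of $\Lscr_i$ along $e$ is half the integral of $|\ip ue|$ against the measure \eqref{eq:measure}. So it is bounded independently of $e$ and $i$.

Let $\ell_i$ be the diameter of $\Lscr_i^{p_1}$ and $w_i$ the width of $\Lscr_i$ in the direction $p_1$. One of those projections contains a triangle of area $\ell_iw_i/2$. Since $\ell_i\to\infty$, we get $w_i\to0$. As $p_3\ne\pm p_1$, the planar convex set $\Lscr_i^{p_3}$ lies in a strip of width tending to $0$. Its area is the fixed number $a_3>0$, so its diameter tends to infinity.

Place an endpoint of a diameter at the origin. A subsequence of the sets $\Lscr_i^{p_3}$ then converges locally to a half-line. The curves $\gamma_3$ converge, up to a translation, to the boundary of the $r_3$-neighborhood of that half-line in its plane. This curve is not $C^2$, which contradicts the uniform bound in Claim \ref{cl:analytic}. This proves Corollary \ref{co:false} (b).

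\section{Stability}\label{sec:stability}

Let $\Sigma$ be a convex capillary surface, and write $\Kscr=\Lscr+\Wscr$ as in Claim \ref{cl:nec}. Take the origin in the interior of $\Kscr$.

Let $\Hcal$ be the space of continuous functions $F$ on $\s^2$ such that $f=F\circ N$ is Lipschitz on $\Sigma$ and $F$ is Lipschitz on each $\overline B_j$. On $\Hcal$ we consider the quadratic form
\begin{equation}\label{eq:Qcal}
\Qcal(F)=\int_\Sigma\big(|\nabla f|^2-|A|^2f^2\big)+\sum_{j=1}^m\int_{\gamma_j}\kappa\int_0^{\varphi_j}\big((\partial_sF)^2-F^2\big)\,ds .
\end{equation}
The inner integral is taken along the radius that ends at the value of $N$. We write $\Qcal(F,G)$ for the associated bilinear form.

\begin{claim}\label{cl:index}
$\Qcal$ is not negative definite on any two-dimensional subspace of $\Hcal$.
\end{claim}

Indeed, the Hessian of the convex function $h_\Lscr$ is a measure. It does not charge the points $p_j$, nor the circles $\partial B_j$, across which the gradient is continuous. So it is integrable and \eqref{eq:mixed} applies.

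In the interior of $\Delta$ we have $d\sigma=K\,dA$, and \eqref{eq:W1} gives ${\rm cof}\,W=A^2/K$ and ${\rm tr}\,W=|A|^2/K$. Since $\nabla f=A\nabla F$, the part of \eqref{eq:mixed} over $\Delta$ is the first term of \eqref{eq:Qcal}. On $B_j$ we have $d\sigma=k\sin s\,ds\,d\ell$, where $\ell$ is the arclength of $\gamma_j$. By \eqref{eq:W2}, the part over $B_j$ is the $j$-th term of the sum. Hence
\[
\Qcal(F)=-6V(F,F,\Lscr)\quad\text{for smooth }F .
\]
By Theorem \ref{th:quadratic}, the claim holds for subspaces of smooth functions.

It remains to see that smooth functions are dense in $\Hcal$ for the norm
\[
\Big(\|f\|_{H^1(\Sigma)}^2+\sum_j\int_{\gamma_j}\int_0^{\varphi_j}\big((\partial_sF)^2+F^2\big)\,ds\Big)^{1/2}.
\]
Let $Z\subset\partial\Sigma$ be the finite set of zeros of $\kappa$. Take logarithmic cut-off functions $0\le\chi_i\le1$ on $\Sigma$ which vanish near $Z$ and tend to $1$ both in $H^1(\Sigma)$ and pointwise off $Z$. Carry them to $\Delta$ by $N$, and extend them to $B_j$ affinely in $s$ with value $1$ at $p_j$. Then $\chi_iF\to F$ in norm. Since $N$ is a local diffeomorphism on $\Sigma\setminus Z$, each $\chi_iF$ is Lipschitz on $\s^2$. Its mollifications converge to it in norm, by dominated convergence. This proves Claim \ref{cl:index}.

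\medskip

Given $g\in C^2(\Sigma)$ and $t\in\R^m$, let $[g,t]\in\Hcal$ be the function which equals $g\circ N^{-1}$ on $\Delta$ and
\[
\frac{t_j\sin(\varphi_j-s)+g\sin s}{r_j}
\]
on the radii of $B_j$. We think of $g$ as a normal velocity of $\Sigma$ and of $t_j$ as the velocity of the $j$-th face. Integrating by parts on $\Sigma$ and along the radii, we get for all $F\in\Hcal$
\begin{equation}\label{eq:green}
\Qcal(F,[g,t])=-\int_\Sigma f\,Jg+\sum_j\int_{\gamma_j}f\,\mathsf B_j(g,t)-\sum_jF(p_j)\,\mathsf A_j(g,t),
\end{equation}
where
\[
\mathsf B_j(g,t)=\partial_\nu g+\kappa\,\frac{g\cos\varphi_j-t_j}{r_j},\qquad
\mathsf A_j(g,t)=\int_{\gamma_j}\kappa\,\frac{g-t_j\cos\varphi_j}{r_j}.
\]
In particular,
\begin{equation}\label{eq:QQ}
\Qcal([g,0])=Q(g).
\end{equation}

If a vector field $Y$ along $\Sigma$ has $\ip YN=g$, and $\ip Y{p_j}=t_j$ on $\gamma_j$, then \eqref{eq:frame} gives
\begin{equation}\label{eq:Y}
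\ip Y\nu=\frac{t_j-g\cos\varphi_j}{r_j},\qquad \ip Yn=\frac{g-t_j\cos\varphi_j}{r_j}\qquad\text{on }\gamma_j .
\end{equation}
When $Y$ is constant, or $Y=X$, we have $\partial_\nu g=\kappa\ip Y\nu$ and hence $\mathsf B_j=0$. Moreover $\int_{\gamma_j}\kappa\,n=\int_{\gamma_j}n-r_j\int_{\gamma_j}k\,n=0$.

For constant $Y$ the function $[g,t]$ is linear. By \eqref{eq:jacobi} and \eqref{eq:green}, the linear functions therefore lie in the kernel of the bilinear form $\Qcal$. For $Y=X$ we have $[g,t]=h_\Kscr$, and
\begin{equation}\label{eq:scaling}
\Qcal(F,h_\Kscr)=-\int_\Sigma f-\sum_jc_jF(p_j),\qquad c_j=\int_{\gamma_j}\kappa\,\ip Xn .
\end{equation}
Here $c_j>0$, as one sees by replacing $X$ with $X-x$ for some $x\in D_j$. Since $h_\Kscr>0$, it follows that $\Qcal(h_\Kscr)<0$. By Claim \ref{cl:index},
\begin{equation}\label{eq:lorentz}
\Qcal(F,h_\Kscr)=0\ \Longrightarrow\ \Qcal(F)\ge0,\ \text{with equality only if }F\in\ker\Qcal .
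\end{equation}
The equality case follows from the Cauchy--Schwarz inequality on the $\Qcal$-orthogonal complement of $h_\Kscr$.

\begin{claim}\label{cl:kernel}
If $G=[g,t]$ lies in $\ker\Qcal$, then $G$ is linear.
\end{claim}

Indeed, by \eqref{eq:green} we have $Jg=0$ and $\mathsf B_j(g,t)=0$. Fix an interior point $x_0\in\Sigma$. As $K(x_0)>0$, we may subtract a linear function and assume that $g$ and $\nabla g$ vanish at $x_0$. If $g\equiv0$, then $\kappa t_j=0$ on $\gamma_j$, so $t=0$ and we are done.

Suppose $g\not\equiv0$. Then the zero set of $g$ divides a neighborhood of $x_0$ into at least four sectors of alternating signs. By the Jordan curve theorem in $\s^2$, their images under $N$ lie in at least three different components $U_1,U_2,U_3$ of $\{G\ne0\}$.

Let $G_i\in\Hcal$ equal $G$ on $U_i$ and $0$ elsewhere. Then $\Qcal(G_1,G_2)=0$ and $\Qcal(G_i)=\Qcal(G_i,G)=0$. Some non-trivial linear combination $F$ of $G_1$ and $G_2$ satisfies $\Qcal(F,h_\Kscr)=0$, and $F\in\ker\Qcal$ by \eqref{eq:lorentz}. Thus $f=F\circ N$ solves $Jf=0$ weakly, so it is analytic in the interior of $\Sigma$. It vanishes on $N^{-1}(U_3)$ but not identically. This contradiction proves Claim \ref{cl:kernel}.

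\medskip

Now let $\int_\Sigma g=0$. By \eqref{eq:scaling}, $\Qcal([g,0],h_\Kscr)=0$. So $Q(g)\ge0$ by \eqref{eq:QQ} and \eqref{eq:lorentz}, and $\Sigma$ is stable. If $Q(g)=0$, then $[g,0]$ is linear by Claim \ref{cl:kernel}. This means that $g=\ip Ne$ with $e$ orthogonal to all the $p_j$. Together with Claim \ref{cl:analytic}, this proves Theorem \ref{th:main} (iii).

\section{Existence}\label{sec:existence}

\begin{claim}\label{cl:deform}
Let $\Sigma$ be a convex capillary surface. For every $a\in\Acal$ close to $a(\Sigma)$ there is a stable capillary surface $\Sigma_a$ with $a(\Sigma_a)=a$, and $\Sigma_a\to\Sigma$ in $C^{2,\alpha}$ as $a\to a(\Sigma)$.
\end{claim}

Indeed, choose a smooth vector field $\xi$ along $\Sigma$ with $\ip\xi N=1$ and with $\xi=n/r_j$ on each $\gamma_j$. Choose also smooth tangent fields $\eta_j$ which equal $\nu/r_j$ on $\gamma_j$ and vanish on the other boundary curves. For small $(g,t)\in C^{2,\alpha}(\Sigma)\times\R^m$ consider the embedding
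\[
X+Y,\qquad Y=g\,\xi+\sum_jt_j\eta_j .
\]
It maps $\gamma_j$ into the plane $\{\ip x{p_j}=d_j+t_j\}$. Let $\widetilde H$, $\widetilde N$, and $\widetilde a$ be the quantities attached to it, and set
\[
\Phi(g,t)=\Big(2\widetilde H-1,\ \big(\ip{\widetilde N}{p_j}|_{\gamma_j}-\cos\varphi_j\big)_j,\ \widetilde a\Big).
\]
This is a smooth map into $C^{0,\alpha}(\Sigma)\times C^{1,\alpha}(\partial\Sigma)\times\R^m$. The first variation of the normal is $-\nabla g+AY^\top$, and that of $a_j$ is $\int_{\gamma_j}(1-r_jk)\ip Yn$. By \eqref{eq:Y},
\[
D\Phi(0)(g,t)=\big(-Jg,\ (-r_j\mathsf B_j(g,t))_j,\ (\mathsf A_j(g,t))_j\big).
\]
This operator is a Robin problem with $m$ additional unknowns and $m$ additional equations, so it is Fredholm of index zero. By \eqref{eq:green} and Claim \ref{cl:kernel} its kernel has dimension $3$. Hence its range has codimension $3$.

The range contains no triple $(\ip Ne,0,0)$ with $e\ne0$. Otherwise, \eqref{eq:green} with the linear function $F=\ip\cdot e$ would give $\int_\Sigma\ip Ne^2=0$. Therefore the map
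\[
(g,t,e)\longmapsto\Phi(g,t)-(\ip{\widetilde N}e,0,0),\qquad e\in\R^3,
\]
is a submersion at the origin. For $a$ near $a(\Sigma)$ we obtain a nearby surface $\Sigma_a$ with the right contact angles, with $\widetilde a=a$, and with $2\widetilde H-1=\ip{\widetilde N}e$. If $a\in\Acal$, then \eqref{eq:balance} gives $\int\ip{\widetilde N}e^2=0$, so $e=0$. Since $\Sigma$ is transverse to the faces and avoids the edges of $\Bcal$, the surface $\Sigma_a$ is a capillary surface in the displaced region.

Let $d$ be the dimension of the space of vectors $e$ orthogonal to all the $p_j$. Consider the eigenvalues of $Q$ on functions of mean zero. On $\Sigma$, by Theorem \ref{th:main} (iii), the first $d$ of them are zero and the next one is positive. On $\Sigma_a$ this last one remains positive by continuity, and the functions $\ip{\widetilde N}e$ still provide $d$ zero eigenvalues. So $\Sigma_a$ is stable. This proves Claim \ref{cl:deform}.

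\medskip

Observe that a capillary surface which is $C^2$ up to the boundary and has $K\ge0$ is convex. In fact, the drop is then locally convex, also along the $\gamma_j$, where it is the region below a concave graph over a half-disk. Being connected, it is a convex body. Its Gauss image contains $\Delta$, so $K\not\equiv0$. Finally, \eqref{eq:simons} and the strong maximum principle give $K>0$ in the interior.

In particular, if $K>0$ on the whole of $\Sigma$, boundary included, then the nearby surfaces $\Sigma_a$ are convex. As $k>0$ by Claim \ref{cl:curv},
\begin{equation}\label{eq:open}
\kappa>0\text{ on }\partial\Sigma\ \Longrightarrow\ a(\Sigma)\text{ is an interior point of $\Ccal$ in $\Acal$.}
\end{equation}
This applies to the spherical drop $2\Wscr$. With \eqref{eq:closed}, it proves Theorem \ref{th:main} (ii).

Let $\Ucal$ be the union of the neighborhoods given by Claim \ref{cl:deform}, taken open, inside $\Acal_+$, and so small that each $\Sigma_a$ has points with $K>0$. If $a\in\Ucal\setminus\Ccal$, then $\Sigma_a$ is not convex, so it also has points with $K<0$. This concludes the proof of Theorem \ref{th:main}.

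If the $p_j$ are linearly dependent, then $\Ccal$ is a non-empty proper closed subset of the connected space $\Acal$. So it is not open, and $\Ucal\setminus\Ccal\ne\emptyset$. This completes the proof of Corollary \ref{co:false}.

\section{Proof of Corollary \ref{co:regular}}\label{sec:regular}

Write $r=r_j$. Since $\sum_jp_j=0$, all the points $(b,\ldots,b)$ belong to $\Acal$. By \eqref{eq:closed}, they are not in $\Ccal$ for small $b>0$. The set
\[
I=\{b\ge\pi r^2\colon (b,\ldots,b)\in\Ccal\}
\]
is closed, and it contains a neighborhood of $\pi r^2$ in $[\pi r^2,\infty)$. Let us show that it is open.

Let $b\in I$ with $b>\pi r^2$, and let $\Sigma$ be the corresponding surface, with the centroid of the drop at the origin. It is not spherical. By uniqueness, it is invariant under the rotation group of $P$.

Suppose that $P$ has $\mathsf v$ vertices and $\mathsf e$ edges, and that $q$ faces meet at each vertex. The direction $u$ of a vertex is fixed by a rotation of order $q$. It lies in the interior of $\Delta$, since otherwise it would lie in $q$ of the disks $\overline B_j$. So $N^{-1}(u)$ is an interior point of $\Sigma$ fixed by that rotation, and the Hopf differential vanishes there to order at least $q-2$. By Euler's formula, these points account for at least
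\[
2\mathsf v(q-2)=4(\mathsf e-\mathsf v)=4m-8
\]
zeros on the double. By \eqref{eq:count}, there are no umbilics on $\partial\Sigma$. Hence $\kappa-rk=1-2rk$ does not vanish on $\gamma_j$.

Suppose that $k>1/(2r)$ on $\gamma_j$. Then $D_j$ lies in a disk of radius $2r$, with center $x$ say, and
\[
2\,{\rm Area}(D_j)=\int_{\gamma_j}\ip{X-x}n\le2r\,{\rm Length}(\gamma_j).
\]
This means $b\le\pi r^2$, a contradiction. Therefore $\kappa>1/2$ on $\partial\Sigma$, and \eqref{eq:open} shows that $I$ is open. Thus $I=[\pi r^2,\infty)$.

By symmetry, the region $\Bcal_b$ that contains the drop $\Kscr_b$ is a dilate of $P$. By Theorem \ref{th:minkowski}, the ratio ${\rm Vol}(\Kscr_b)/{\rm Vol}(\Bcal_b)$ is continuous in $b$. The same theorem shows that $b^{-1/2}\Kscr_b$ converges, as $b\to\infty$, to the dilate of $P$ with faces of area $1$. Hence so does $b^{-1/2}\Bcal_b$, and the ratio tends to $1$. Rescaling $\Bcal_b$ to $P$ finishes the proof.

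\section{Final comments}\label{sec:comments}

Theorem \ref{th:main} shows that nothing happens to the surfaces at the boundary of $\Ccal$ except the loss of convexity. By \eqref{eq:open}, the curvature of some boundary curve $\gamma_j$ reaches the value $1/\sin\theta_j$ there, while embeddedness and stability persist. It is natural to ask whether the existence statement of \cite{AS2} becomes true once convexity is dropped, that is, whether one can take $\Ucal=\Acal_+$. Our proof of Claim \ref{cl:index} needs $\kappa\ge0$, and we have not been able to continue the family that far.

It would also be interesting to describe $\Ccal$ explicitly, and to know for which $a\in\Ccal$ the surface is a global minimizer of the energy \eqref{eq:energy}.

\end{document}
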